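\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\sT}{\mathscr T}
\newcommand{\sP}{\mathscr P}
\newcommand{\Kb}{\breve K}
\newcommand{\Ob}{\breve{\mathcal O}}
\newcommand{\Knr}{K^{\rm nr}}
\newcommand{\ks}{k^{\rm s}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Br}{Br}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title[Component groups of tori]{On the component groups of tori over local fields with imperfect residue field}
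\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a torus over a complete discretely valued field. For perfect residue fields, the group of components of the N\'eron model of $T$ is the group of inertia coinvariants of its cocharacter lattice. For an arbitrary residue field, we show that this formula holds for all tori split by a given Galois extension exactly when the residue field extension is separable. We compute the group of components for two further classes of tori, one of which consists of all tori with cyclic wild inertia. Finally, we show that in general it cannot be recovered, as a Galois module, from the lattice and the ramification data of a splitting field.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field with ring of integers $\cO$ and {\it arbitrary} residue field $k$ of characteristic $p>0$. Write $\cG$ and $\g$ for the absolute Galois groups of $K$ and $k$, and $I=\Gal(K^{\rm sep}/\Knr)$ for the inertia group, so that $\g=\cG/I$. For a $K$-torus $T$, let $X_*(T)$ and $X^*(T)$ be its lattices of cocharacters and characters, $\sT$ its N\'eron model (locally of finite type) over $\cO$, and $\phi(T)$ the $\g$-module of geometric components of the special fiber of $\sT$.

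Suppose first that $k$ is perfect. Xarles \cite{xa} described $\phi(T)$ by means of $X^*(T)$. Bertapelle and Gonz\'alez-Avil\'es \cite[Theorem 1.1]{bg} then proved that $\phi(T)$ is canonically isomorphic to the module of coinvariants $X_*(T)_I$. For finite $k$, Bitan \cite{bit} had deduced this from work of Kottwitz \cite{kott} and of Haines and Rapoport \cite{hr}. Imperfect residue fields are the subject of Brahm's thesis \cite{bra}. For such fields Xarles' description is known to survive away from $p$ and for tamely ramified tori, and to fail in general. The formula for the base change conductor of a torus fails as well \cite{os}. Thus the problem is to understand wildly ramified tori.

For every $k$ there is a canonical homomorphism of $\g$-modules
\[
\kappa_T\colon\phi(T)\to X_*(T)_I,
\]
which is the isomorphism of \cite{bg} when $k$ is perfect (see \S\ref{kmap}). Call a finite separable extension $E/K$ {\it residually separable} if its residue field is separable over $k$. Such an extension may be arbitrarily wild. Our first result replaces the perfectness of $k$ by a hypothesis on $T$ which, as a condition on splitting fields, is optimal.

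\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item[(i)] Assume that the $\cG$-module $X_*(T)$ is generated by cocharacters each of which is defined over a residually separable extension of $K$. Then
\[
\kappa_T\colon\phi(T)\overset{\sim}{\to}X_*(T)_I
\]
is an isomorphism. In particular, this holds if $T$ splits over a residually separable extension.
\item[(ii)] If a finite Galois extension $L/K$ is not residually separable, then it splits a torus $T$ for which $\phi(T)$ and $X_*(T)_I$ are not isomorphic as abelian groups.
\end{enumerate}
\end{theorem}

The hypothesis in (i) is automatic when $k$ is perfect. It imposes nothing on the compositum or the Galois closure of the fields involved. Its cohomological consequences are given in Corollary \ref{coh}.

Half of the conclusion holds more generally. Call $E/K$ {\it monogenic} if it is finite and separable and $\cO_E$ is generated by one element as an $\cO$-algebra. When all ramification comes from the residue field, coinvariants are replaced by invariants.

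\begin{theorem}\label{mono}\leavevmode
\begin{enumerate}
\item[(i)] If the $\cG$-module $X_*(T)$ is generated by cocharacters each of which is defined over a monogenic extension of $K$, then $\kappa_T$ is injective.
\item[(ii)] Assume that $T$ splits over a finite Galois extension of ramification index $1$ whose residue field is a simple extension of $k$ (the latter is automatic if $[k:k^p]=p$). Then there is a canonical isomorphism of $\g$-modules $\phi(T)\simeq X_*(T)^I$.
\end{enumerate}
\end{theorem}

In Section \ref{cyc} we define, by explicit generators and relations, a $\g$-module $\cM(T)$. It depends only on $X_*(T)$ and on the ramification indices in a splitting field, and it equals $X_*(T)_I$ when $k$ is perfect. The next result needs no hypothesis on residue fields.

\begin{theorem}\label{cyclic}
If the wild inertia group acts on $X_*(T)$ through a cyclic quotient, then there is a canonical isomorphism of $\g$-modules $\cM(T)\overset{\sim}{\to}\phi(T)$.
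\end{theorem}

One would like a formula of this kind for all tori. In Section \ref{wild} we show that there is none.

\begin{theorem}\label{nogo}
Assume that $k$ is imperfect, and that $K$ has characteristic $p$ or contains a primitive $p^4$-th root of unity. Let $M$ be any finite continuous $\g$-module killed by $p$. Then there is a $K$-torus $T$, split by an elementary abelian $p$-extension $L/K$ with $L\cap\Knr=K$, such that $M$ is a quotient of the $\g$-module $\phi(T)$.
\end{theorem}

Here $I$ maps onto $\Gal(L/K)$. Consider any $\g$-module obtained functorially from $\Gal(L/K)$, its action on $X_*(T)$ and numerical ramification invariants of its subgroups. The group $\cG$ acts on it through $\Gal(L/K)$, hence trivially. On $\phi(T)$, by contrast, any finite quotient of $\g$ can be made to appear. The hypothesis on roots of unity is discussed in Remark \ref{last}(a).

\section{Preliminaries}

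\subsection{N\'eron Models and Quasi-trivial Tori}

Let $\pi$ be a uniformizer of $K$ and let $\Kb$ be the completion of $\Knr$, with ring of integers $\Ob$, residue field $\ks$ and normalized valuation $v$. The absolute Galois group of $\Kb$ is $I$. N\'eron models commute with the base change $\cO\to\Ob$ \cite[10.1, Proposition 3]{blr}, and Hensel's lemma gives
\[
\phi(T)=T(\Kb)/\sT^0(\Ob).
\]

Let $P=\prod_iR_{E_i/K}(\G_m)$ be a quasi-trivial torus. Since N\'eron models commute with Weil restriction, $\sP^0=\prod_iR_{\cO_{E_i}/\cO}(\G_m)$. Write $\prod_iE_i\otimes_K\Kb$ as a product of fields $\prod_jF_j$. Then $\prod_i\cO_{E_i}\otimes_{\cO}\Ob=\prod_j\cO_{F_j}$ and
\begin{equation}\label{qt}
\phi(P)=\textstyle\prod_jF_j^*/\cO_{F_j}^*=\prod_j\Z,\qquad X_*(P)_I=\prod_j\Z.
\end{equation}
The second identification is induced by the norm characters $N_{F_j/\Kb}$.

A cocharacter $\lambda$ of $T$ defined over $E$ gives a homomorphism
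\[
q_\lambda\colon R_{E/K}(\G_m)\to T,\qquad u\mapsto N_{E/K}(\lambda(u)).
\]
On cocharacters, its image is the $\cG$-submodule generated by $\lambda$.

The following lemma is a variant of the exactness of N\'eron models for invertible resolutions used in \cite{ga}.

\begin{lemma}\label{exact}
Assume that $K=\Kb$. Let $1\to S\to P\overset{q}{\to}T\to1$ be an exact sequence of tori, where $P$ is quasi-trivial and $S$ is a direct factor of a quasi-trivial torus. Then $\phi(S)\to\phi(P)\to\phi(T)\to0$ is exact.
\end{lemma}

\begin{proof}
By Hilbert's Theorem 90, $q$ is surjective on points over every field containing $K$. It therefore suffices to show that $\sP^0(\cO)\to\sT^0(\cO)$ is surjective.

Let $R$ be the local ring of $\sT^0$ at the generic point $\eta$ of its special fiber. It is a discrete valuation ring with uniformizer $\pi$ and fraction field $K(T)$, and its residue field is separable over $k$. The residue field of $F_j$ is purely inseparable over $k$. Hence $\cO_{F_j}\otimes_\cO R$ is a discrete valuation ring in which a uniformizer of $F_j$ remains a uniformizer. It follows that $P(K(T))=P(K)\cdot\sP^0(R)$.

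Lifting the generic point of $T$ to $P$, we obtain $c\in P(K)$, an open neighborhood $U\subset\sT^0$ of $\eta$ and a morphism $s\colon U\to\sP^0$ such that $q(c\,s(y))=y$ for all $y\in U(\cO)$. Let $x\in\sT^0(\cO)$. The $k$-points of $\sT^0_k$ are dense and lift to $\cO$, so there is $y\in U(\cO)$ with $xy\in U(\cO)$. Then $x=q\big(s(xy)s(y)^{-1}\big)$.
\end{proof}

\subsection{Residual Perfection}

We use the following result of Borger.

\begin{proposition}\label{borger}
There is a complete discretely valued extension $K'$ of $\Kb$, of ramification index $1$, with ring of integers $\cO'$ and algebraically closed residue field $k'$, such that
\begin{enumerate}
\item[(i)] the absolute Galois group of $K'$ maps onto $I$, and
\item[(ii)] $\cO_F\otimes_{\Ob}\cO'$ is a discrete valuation ring for every monogenic extension $F/\Kb$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cO^{\rm g}$ be the generic residual perfection of $\Ob$ \cite{bor}. It is a complete discrete valuation ring with perfect residue field and ramification index $1$ over $\Ob$. Its inertia group maps onto $I$ by \cite[Theorem 2.4]{bor}. By \cite[Lemma 2.8]{bor}, for monogenic $F$ the ring $\cO_F\otimes_{\Ob}\cO^{\rm g}$ is a discrete valuation ring whose separable residue degree over $\cO^{\rm g}$ is that of $F/\Kb$, namely $1$. So it is totally ramified over $\cO^{\rm g}$. Take for $\cO'$ the completed strict henselization of $\cO^{\rm g}$.
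\end{proof}

We fix such a field $K'$. By Lang's theorem its finite extensions have trivial Brauer group. Hence, by \cite[X, \S7, and IX, \S5, Theorem 9]{se},
\begin{equation}\label{lang}
H^1(K',S)=0\quad\text{for every $K'$-torus $S$}.
\end{equation}
Note that $\sT\otimes_\cO\cO'$ need not be the N\'eron model $\sT'$ of $T_{K'}$.

\subsection{The Map $\kappa_T$}\label{kmap}

The perfect residue field case (\cite[Theorem 1.1]{bg}; see also \cite[\S11.1 and Corollary B.8.7]{kp}) and Proposition \ref{borger}(i) provide a surjection
\[
\kappa'_T\colon T(K')\to X_*(T)_I
\]
with kernel $\sT'^{\,0}(\cO')$. It is functorial for morphisms of $\Kb$-tori, and it is the valuation when $T=\G_m$. The N\'eron mapping property gives a morphism $\sT^0\otimes\cO'\to\sT'^{\,0}$, whence
\begin{equation}\label{incl}
\sT^0(\cO')\subset\Ker\kappa'_T.
\end{equation}
The restriction of $\kappa'_T$ to $T(\Kb)$ therefore factors through $\phi(T)$. We write $\kappa_T$ for this restriction and for the induced map on $\phi(T)$.

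To describe $\kappa_T$ without reference to $K'$, we use the resolution of \cite[Lemma 2.13]{xa} and \cite[\S2.3]{bg}. Let $L/K$ be a finite Galois extension which splits $T$. Choose a surjection $Y\to X_*(T)$ from a free $\Z[\Gal(L/K)]$-module of finite rank. Let $Z$ be its kernel and let $Z'$ be the kernel of $Z\to Z_I/\text{torsion}$. The lattices $Z/Z'$ and $Y/Z'$ define an exact sequence of tori split by $L$
\begin{equation}\label{res}
1\to D\to Q\to T\to1.
\end{equation}
The torus $D$ splits over $\Kb$, so $Q(\Kb)\to T(\Kb)$ is surjective. The image of $Z'$ in the free group $Y_I$ is torsion, hence zero. Thus $X_*(Q)_I=Y_I$ is torsion-free, and it is the dual of $X^*(Q)^I$. By functoriality, $\kappa_Q$ is determined by
\begin{equation}\label{char}
\langle\kappa_Q(y),\chi\rangle=v(\chi(y))\qquad(y\in Q(\Kb),\ \chi\in X^*(Q)^I),
\end{equation}
and $\kappa_T$ is induced by $\kappa_Q$. Consequently $\kappa_T$ is independent of $K'$ and is $\g$-equivariant.

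\section{Proofs of Theorems \ref{main} and \ref{mono}}

The main point is that \eqref{incl} is an equality under the hypothesis of Theorem \ref{mono}(i). Choose generators $\lambda_1,\dots,\lambda_m$ of the $\cG$-module $X_*(T)$, with $\lambda_i$ defined over a finite separable extension $E_i$. Put $P=\prod_iR_{E_i/K}(\G_m)$ and $q=\prod_iq_{\lambda_i}$. Since $q$ is surjective on cocharacters, we have an exact sequence of tori
\[
1\to S\to P\overset{q}{\to}T\to1,
\]
and $q$ extends to a homomorphism $\sP^0\to\sT^0$.

\begin{proposition}\label{key}
If every $E_i/K$ is monogenic, then
\[
q\big(\sP^0(\cO')\big)=\sT^0(\cO')=\Ker\kappa'_T.
\]
\end{proposition}

\begin{proof}
By \eqref{incl}, each of these groups is contained in the next. The fields $F_j$ of \eqref{qt} are monogenic over $\Kb$. By Proposition \ref{borger}(ii), $F_j'=F_j\otimes_{\Kb}K'$ is a field with ring of integers $\cO_{F_j}\otimes_{\Ob}\cO'$. The components of $\kappa'_P$ are the valuations of the norms $N_{F'_j/K'}$, so
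\[
\Ker\kappa'_P=\textstyle\prod_j\cO_{F_j'}^*=\sP^0(\cO').
\]
Let $x\in\Ker\kappa'_T$. By \eqref{lang}, $x=q(y)$ for some $y\in P(K')$. The sequence
\[
X_*(S)_I\to X_*(P)_I\to X_*(T)_I\to0
\]
is exact and $\kappa'_S$ is surjective. Hence there is $s\in S(K')$ with $\kappa'_P(s)=\kappa'_P(y)$. Then $ys^{-1}\in\sP^0(\cO')$ and $x=q(ys^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
(i) Let $x\in T(\Kb)=\sT(\Ob)$ satisfy $\kappa_T(x)=0$. By Proposition \ref{key} and the separatedness of $\sT$, the composite $\mathrm{Spec}\,\cO'\to\mathrm{Spec}\,\Ob\overset{x}{\to}\sT$ factors through the open subscheme $\sT^0$. The first arrow is surjective, so $x\in\sT^0(\Ob)$.

(ii) Let $L$ be the given splitting field and put $\breve L=L\Kb$. By Nakayama's lemma, a lift of a generator of the residue field of $L$ generates $\cO_L$. Thus $\kappa_T$ is injective by (i). Since $\pi$ is a uniformizer of $\breve L$, the valuation of $\breve L$ extends $v$. It induces a map
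\[
w_T\colon T(\Kb)=(X_*(T)\otimes\breve L^*)^I\to X_*(T)^I,
\]
which is surjective because $w_T(\lambda(\pi))=\lambda$ for $\lambda\in X_*(T)^I$. We claim that $\kappa_T$ is the composite of $w_T$ and the natural injection $X_*(T)^I\to X_*(T)_I$. For the torus $Q$ in \eqref{res} this follows from \eqref{char}. It then follows for $T$, since $Q(\Kb)\to T(\Kb)$ is surjective. Hence $\kappa_T$ identifies $\phi(T)$ with $X_*(T)^I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Choose the $E_i$ residually separable. They are then monogenic \cite[III, \S6, Proposition 12]{se}, so $\kappa_T$ is injective by Theorem \ref{mono}(i). Each $F_j/\Kb$ is totally ramified, so the norm of a uniformizer of $F_j$ is a uniformizer of $\Kb$. Thus $\kappa_P$ is surjective. Since $X_*(P)_I\to X_*(T)_I$ is surjective, so is $\kappa_T$.

(ii) Let $e$ be the ramification index of $L/K$ and let $f>1$ be the inseparable degree of its residue field extension. Take $T=R_{L/K}(\G_m)/\G_m$. The algebra $L\otimes_K\Kb$ is a product of, say, $d$ fields, each of degree $ef$ and ramification index $e$ over $\Kb$. By \eqref{qt} and Lemma \ref{exact},
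\[
\phi(T)=\Z^d/\Z\,(e,\dots,e),\qquad X_*(T)_I=\Z^d/\Z\,(ef,\dots,ef).
\]
The torsion subgroups have orders $e$ and $ef$.
\end{proof}

We can now extend \cite[Theorem 1.2]{bg}. When $k$ is perfect, the group $H^r(\g,T(\Knr))$ below is $H^r(K,T)$.

\begin{corollary}\label{coh}
Let $T$ be as in Theorem {\rm\ref{main}(i)}, and assume that all finite separable extensions of $k$ have trivial Brauer group. Then $T(K)\to(X_*(T)_I)^{\g}$ is surjective, and
\[
H^r(\g,T(\Knr))\simeq H^r(\g,X_*(T)_I)\qquad\text{for all } r\geq1.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{main}(i), it suffices to show that $H^r(\g,\sT^0(\cO^{\rm nr}))=0$ for $r\geq1$. This group equals $H^r(k,\sT^0_k)$ by \cite[Theorem 11.7]{dix}. By Proposition \ref{key} and Hensel's lemma, $\sP^0_k\to\sT^0_k$ is surjective on $k'$-points, hence surjective. Since the $E_i$ are residually separable, $\sP^0_k$ is an extension of a torus by a split unipotent group. The same then holds for its quotient $\sT^0_k$ \cite[Theorem 15.4]{borel}. Split unipotent groups have no higher Galois cohomology. Neither do $k$-tori, by the hypothesis on $k$ and the results cited for \eqref{lang}.
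\end{proof}

\section{Tori with Cyclic Wild Inertia}\label{cyc}

Let $L/K$ be the minimal splitting field of $T$, let $J$ be its inertia group and put $X=X_*(T)$. For a subgroup $H\subset J$, let $e_H$ be the ramification index of $L/L^H$ and let $f_H=|H|/e_H$ be its residue degree. Define $\cM(T)$ as the quotient of $\bigoplus_{H\subset J}X^H$ by the following relations, where $[\lambda]_H$ denotes $\lambda$ placed in the summand $X^H$, and $H'\subset H$:
\begin{align}
[\sigma\lambda]_{\sigma H\sigma^{-1}}&=[\lambda]_H&&(\lambda\in X^H,\ \sigma\in J),\label{r1}\\
[\lambda]_{H'}&=(f_H/f_{H'})\,[\lambda]_H&&(\lambda\in X^H),\label{r2}\\
\big[\textstyle\sum_{\sigma\in H/H'}\sigma\lambda\big]_H&=(e_H/e_{H'})\,[\lambda]_{H'}&&(\lambda\in X^{H'}).\label{r3}
\end{align}
These are the usual relations for a tensor product of Mackey functors, here of $X$ with the value groups. The rule $g[\lambda]_H=[g\lambda]_{gHg^{-1}}$ makes $\cM(T)$ a $\g$-module. If $f_J=1$, then \eqref{r2} reads $[\lambda]_H=[\lambda]_1$, and $\cM(T)=X_I$.

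Let $\pi_H$ be a uniformizer of $K_H=(L\Kb)^H$, and set
\[
\mu_T([\lambda]_H)=\text{the class of }N_{K_H/\Kb}(\lambda(\pi_H))\text{ in }\phi(T).
\]
This does not depend on $\pi_H$, since $q_\lambda$ maps $\cO_{K_H}^*$ into $\sT^0(\Ob)$. The rule is compatible with the action of $\cG$, and in particular with \eqref{r1}. It respects \eqref{r2} because $N_{K_{H'}/K_H}(\pi_{H'})$ has valuation $f_H/f_{H'}$ in $K_H$. It respects \eqref{r3} because $\pi_H$ has valuation $e_H/e_{H'}$ in $K_{H'}$. We obtain a homomorphism of $\g$-modules
\[
\mu_T\colon\cM(T)\to\phi(T).
\]

\begin{proof}[Proof of Theorem \ref{cyclic}]
We show that $\mu_T$ is bijective, and for this we may assume that $K=\Kb$. Keeping $L$ fixed, regard $\cM$ as an additive functor on the tori split by $L$, and $\mu$ as a natural transformation.

Consider first $R_{K_C/K}(\G_m)$, where $C\subset J$. Its cocharacter lattice is $\Z[J/C]$; let $\epsilon$ be the trivial coset. The $H$-invariants of this lattice are spanned by the orbit sums $\sum_{\tau\in H/H'}\tau\sigma\epsilon$, where $\sigma\in J$ and $H'=H\cap\sigma C\sigma^{-1}$. By \eqref{r3}, \eqref{r2} and \eqref{r1}, their classes are multiples of $[\epsilon]_C$. So $\cM$ is generated by $[\epsilon]_C$, and $\mu$ sends this element to a generator of $K_C^*/\cO_{K_C}^*=\Z$. It follows that $\mu$ is bijective for all quasi-trivial tori split by $L$ and for their direct factors.

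Now the natural map $\bigoplus_H\Z[J/H]\otimes X^H\to X$ defines an exact sequence of tori $1\to S\to P\to T\to1$ with $P$ quasi-trivial. It is surjective on $H$-invariants for every $H$. Hence $\cM(P)\to\cM(T)$ is surjective, and $H^1(H,X_*(S))=0$ for all $H\subset J$. The $p$-Sylow subgroup of $J$ is cyclic by hypothesis, and the other Sylow subgroups embed in the cyclic tame quotient. By the theorem of Endo and Miyata (\cite{em}, \cite[Proposition 2]{cts}), over a group with cyclic Sylow subgroups a lattice with this vanishing property is a direct summand of a permutation lattice. Thus $\mu_S$ and $\mu_P$ are bijective, and $\phi(S)\to\phi(P)\to\phi(T)\to0$ is exact by Lemma \ref{exact}.

The surjectivity of $\mu_T$ follows at once. If $m\in\Ker\mu_T$, then a lift of $m$ to $\cM(P)$ comes from $\cM(S)$, and so $m=0$.
\end{proof}

\begin{remark}
For odd $p$, Theorem \ref{cyclic} covers every torus of dimension less than $2(p-1)$. Indeed, a noncyclic $p$-group then contains $(\Z/p)^2$, whose faithful rational representations have dimension at least $2(p-1)$.
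\end{remark}

\section{Proof of Theorem \ref{nogo}}\label{wild}

We will realize $M$ as the set of roots of an additive polynomial. We then express the vanishing of this polynomial as the vanishing of certain Brauer classes, and these classes as obstructions to lifting points through an extension of tori. Throughout, $K$ is as in Theorem \ref{nogo}. We put $n=p+1$ and $N=np$, and we fix $a\in k\setminus k^p$. Note that $a\notin(\ks)^p$.

\subsection{Symbols}

The computations in this subsection are of a standard type (compare \cite[\S4]{bk}). If $\mathrm{char}\,K=p$, put $\zeta=1$ and $\wp(Y)=Y^p-Y$. Otherwise let $\zeta$ be a primitive $p$-th root of unity and put
\[
\wp(Y)=\big((1+(\zeta-1)Y)^p-1\big)/(\zeta-1)^p.
\]
In both cases $\wp\in\cO[Y]$ is monic, has no constant term and reduces to $Y^p-Y$. Our hypothesis on $K$ gives $v(\zeta-1)\geq p^3\geq2n$, and hence $v(p)\geq N$.

For $h\in\pi^{1-N}\cO$, the equation $\wp(\xi)=h$ defines a $\Z/p$-torsor on which $1$ acts by $\xi\mapsto\zeta\xi+1$. Let $\chi_h\in H^1(K,\Z/p)$ be its class. It is the Artin--Schreier class of $h$, respectively the Kummer class of $u_h=1+(\zeta-1)^ph$. By Hensel's lemma, $\chi_h=0$ if $v(h)>0$. The map $h\mapsto\chi_h$ is additive: in characteristic $0$ we have $u_hu_{h'}/u_{h+h'}=u_{h''}$ with $v(h'')\geq2N-2(N-1)>0$. The same holds over $\Kb$, where in addition $\chi_h=0$ for all $h\in\Ob$.

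By Cohen's theorem we may fix an isomorphism $\cO/\pi^N\simeq k[t]/t^N$ which sends $\pi$ to $t$ and is the identity on residue fields. It extends to a $\g$-equivariant isomorphism $\Ob/\pi^N\simeq\ks[t]/t^N$. In this way $\chi_h$ is defined for polynomials $h$ in $t^{-1}$ of degree less than $N$. Set
\[
\Lambda=(\ks)^p[t]/t^n\subset\Ob/\pi^n.
\]

For $h\in\pi^{-n}\Ob$ and $b\in\Kb^*$, let $[h,b)\in\Br(\Kb)$ be the class of the cyclic algebra $(\chi_h,b)$. This symbol is additive in $h$, multiplicative in $b$ and killed by $p$. It depends only on $h$ modulo $\Ob$, and it vanishes exactly when $b$ is a norm from $\Kb[\xi]$. The norm of $-\xi$ is $-h$, so $[h,-h)=0$ for $h\neq0$. Applying this to $hb$ gives
\begin{equation}\label{add}
[hb,b)=-[hb,-h)\qquad(h\neq0,\ 0\neq b\in\Ob).
\end{equation}
The right-hand side is additive in $b$ and vanishes for $b\in\pi^n\Ob$.

\begin{lemma}\label{test}
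Let $\Omega\in\Lambda$ and $1\leq s\leq n$. Then $[a\,t^{-s}\Omega,\pi)=0$ if, and only if, $\Omega\equiv0\pmod{t^s}$.
\end{lemma}

\begin{proof}
Sufficiency is clear. If $\Omega\not\equiv0\pmod{t^s}$, then a lift $h$ of $a\,t^{-s}\Omega$ has valuation $-m<0$, and the residue of $\pi^mh$ is not a $p$-th power in $\ks$. Let $\wp(\xi)=h$.

If $p\mid m$, the residue of $\pi^{m/p}\xi$ is a $p$-th root of the residue of $\pi^mh$. Then $\Kb(\xi)/\Kb$ has residue degree $p$, so $\pi$ is not a norm. If $p\nmid m$, the extension is totally ramified of degree $p$, so a unit which is a norm has its residue in $(\ks)^p$. Thus $-\pi^mh$ is not a norm. Since $-h$ is a norm, $\pi$ is not.
\end{proof}

Let $F=K(\xi)$, where $\wp(\xi)=\pi^{1-N}$, and put $\breve F=F\Kb$ and $\theta=\pi^n\xi$. Then $\theta$ is a root of an Eisenstein polynomial congruent to $Y^p-\pi$ modulo $\pi^n$. Hence $\cO_{\breve F}=\Ob[\theta]$, and $\cO_{\breve F}/\pi^n=\ks[\theta]/\theta^N$ with $\theta^p=t$. Since $\zeta\theta+\pi^n\equiv\theta\pmod{\pi^n}$, the group $\Gal(\breve F/\Kb)$ acts trivially on this ring. The norm is therefore the $p$-th power map modulo $\pi^n$, and it maps $\cO_{\breve F}^*$ onto $\Lambda^*$. The norm of $\theta$ is $\pm\pi$.

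Thus for $x\in\breve F^*$ we can write $N_{\breve F/\Kb}(x)=\pi^mb$, where $b$ is a unit whose class $B$ modulo $\pi^n$ lies in $\Lambda^*$. Define a $\g$-equivariant homomorphism
\[
\omega\colon\breve F^*\to\Lambda,\qquad\omega(x)=m+\frac tB\,\frac{dB}{dt}.
\]

\begin{lemma}\label{omega}\leavevmode
\begin{enumerate}
\item[(i)] For $h\in\pi^{-n}\Ob$ and $x\in\breve F^*$, we have $[h,N_{\breve F/\Kb}(x))=[h\,\omega(x),\pi)$.
\item[(ii)] If $\omega(x)=\sum_ic_it^i$, then $c_p=c_1^p$. If moreover $x$ is a unit and $x\equiv u_0+u_1\theta\pmod{\theta^2}$ with $u_0,u_1\in\ks$, then $c_1=(u_1/u_0)^p$.
\item[(iii)] For every $z\in(\ks)^p$, the element $\ell(z)=zt+z^pt^p$ lies in the image of $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $h\neq0$. Write $b\equiv\sum_iy_i^p\pi^i\pmod{\pi^n}$, a finite sum with nonzero $y_i\in\Ob$. The additivity in \eqref{add}, with $h/b$ in place of $h$, gives
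\[
[h,b)=\sum_i[h\,y_i^p\pi^i/b,\;y_i^p\pi^i)=\Big[h\sum_ii\,y_i^p\pi^i/b,\;\pi\Big).
\]
Adding $[h,\pi^m)=[mh,\pi)$ yields the formula.

(ii) Write $B=b_0\prod_{i=1}^p(1-b_it^i)$. Then $c_1=-b_1$ and $c_p=-b_1^p=c_1^p$. For a unit $x$ as in the statement, $B\equiv u_0^p+u_1^pt\pmod{t^2}$.

(iii) Take $m=0$ and let $B$ be the Artin--Hasse exponential of $zt$. Then $\omega(x)$ is the class of $\sum_{i\geq0}(zt)^{p^i}$ modulo $t^{p+1}$.
\end{proof}

\subsection{A System of Congruences}

Let $k_1/k$ be a finite Galois extension through whose group $\Gamma$ the action on $M$ factors. By the normal basis theorem, $k_1^p\simeq k_1$ is a free $\F_p[\Gamma]$-module. Its rank is infinite, because $k$ is infinite. We may therefore regard $M$ as a $\g$-submodule of $k_1^p$. Then
\[
\prod_{z\in M}(Y-z)=\sum_{j=0}^r\beta_jY^{p^j}\qquad\text{with }\beta_j\in k^p.
\]
Choose $\gamma\in k^p\setminus\F_p$. Consider the following congruences in unknowns $\omega_0,\dots,\omega_{2r}$ belonging to the image of $\omega$:
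\begin{align}
\omega_j&\equiv0\pmod t&&(0\leq j\leq r),\label{e1}\\
\omega_{r+j}-\gamma\,\omega_{j-1}-(\gamma^p-\gamma)\,t^{p-1}\omega_j&\equiv0\pmod{t^{p+1}}&&(1\leq j\leq r),\label{e2}\\
\textstyle\sum_{j=0}^r\beta_j\omega_j&\equiv0\pmod{t^2}.\label{e3}
\end{align}

\begin{lemma}\label{system}
As $(\omega_j)$ ranges over the solutions of \eqref{e1}--\eqref{e3}, the coefficient of $t$ in $\omega_0$ ranges exactly over $M$.
\end{lemma}

\begin{proof}
Given a solution, let $z_j$ be the coefficient of $t$ in $\omega_j$. The coefficient of $t$ in \eqref{e2} gives $z_{r+j}=\gamma z_{j-1}$; for $p=2$ this uses \eqref{e1}. By Lemma \ref{omega}(ii), the coefficient of $t^p$ then gives
\[
(\gamma^p-\gamma)(z_{j-1}^p-z_j)=0.
\]
Hence $z_j=z_0^{p^j}$ for $0\leq j\leq r$, and \eqref{e3} shows that $z_0\in M$.

Conversely, let $z\in M$. Put $\omega_j=\ell(z^{p^j})$ for $0\leq j\leq r$ and $\omega_{r+j}=\ell(\gamma z^{p^{j-1}})$ for $1\leq j\leq r$. These elements lie in the image of $\omega$ by Lemma \ref{omega}(iii), and substitution shows that they satisfy \eqref{e1}--\eqref{e3}.
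\end{proof}

\subsection{Construction of the Torus}

Number the congruences \eqref{e1}--\eqref{e3} by $i=1,\dots,d$. The $i$-th one has the form $\sum_jH_{ij}\omega_j\equiv0\pmod{t^{s_i}}$, where $1\leq s_i\leq n$ and $H_{ij}\in k^p[t]$ has degree less than $s_i$. Put $h_{ij}=a\,t^{-s_i}H_{ij}$. Let $x_0,\dots,x_{2r}\in\breve F^*$. By Lemmas \ref{test} and \ref{omega}(i), the elements $\omega(x_j)$ solve the system if, and only if,
\begin{equation}\label{brauer}
\sum_j\,[h_{ij},N_{\breve F/\Kb}(x_j))=0\quad\text{in }\Br(\Kb)\qquad(1\leq i\leq d).
\end{equation}

Let $L$ be the compositum of $F$ and the extensions of $K$ defined by the characters $\chi_{h_{ij}}$. The group $G=\Gal(L/K)$ is an elementary abelian $p$-group. Each of its characters has the form $\chi_h$ with $h=c\,t^{1-N}+h_0$, where $c\in\F_p$ and $h_0\in a\,t^{-1}k^p[t^{-1}]$ has degree at most $n<N-1$. If $c\neq0$, then $\chi_h$ is ramified, since $h$ has a pole of order prime to $p$. If $c=0$ and $h_0\neq0$, then $\chi_h$ is nonzero over $\Kb$ by Lemma \ref{test}. Thus no nontrivial character of $G$ is unramified, that is, $L\cap\Knr=K$.

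Let $S=R_{L/K}(\G_m)/\G_m$. The exact sequence $0\to\Z\to\Z[G]\to X_*(S)\to0$ gives an injection $H^1(\Kb,S)\hookrightarrow\Br(\Kb)$ and isomorphisms
\[
\mathrm{Ext}^1_G(\Z,X_*(S))\simeq H^2(G,\Z)\simeq\mathrm{Hom}(G,\mathbb Q/\Z).
\]
So $\chi_{h_{ij}}$ defines an extension of $\G_m$ by $S$. Its connecting map $\Kb^*\to H^1(\Kb,S)\subset\Br(\Kb)$ is the cup product with the class of $\chi_{h_{ij}}$ in $H^2(G,\Z)$. Up to a sign independent of $i$ and $j$, this is $b\mapsto[h_{ij},b)$.

Put $P=R_{F/K}(\G_m)^{2r+1}$. Pull this extension back to $P$ along the norm of the $j$-th coordinate, take the Baer sum over $j$, and then take the fiber product over $P$ of the $d$ resulting extensions. We obtain an exact sequence of $K$-tori split by $L$
\[
1\to S^d\to T\to P\to1.
\]
By construction, the image of $T(\Kb)$ in $P(\Kb)$ is the group of solutions $(x_j)$ of \eqref{brauer}. Send a point of $T(\Kb)$ to the coefficient of $t$ in $\omega(x_0)$. By Lemma \ref{system}, this defines a surjective $\g$-equivariant homomorphism
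\[
\rho\colon T(\Kb)\to M.
\]

It remains to show that $\rho$ vanishes on $\sT^0(\Ob)$. The coordinate $x_0$ extends to a homomorphism $\sT^0\to R_{\cO_F/\cO}(\G_m)$. The special fiber of the target is the unit group of $k[\theta]/\theta^p$, and it maps to $\G_a$ by $u_0+u_1\theta+\cdots\mapsto(u_1/u_0)^p$. Let $\bar\rho\colon\sT^0_k\to\G_a$ be the composite. By Lemma \ref{omega}(ii), the restriction of $\rho$ to $\sT^0(\Ob)$ is the reduction map $\sT^0(\Ob)\to\sT^0(\ks)$, which is surjective, followed by $\bar\rho$. So $\bar\rho$ maps the dense subset $\sT^0(\ks)$ into the finite set $M$. Since $\sT^0_k$ is smooth and geometrically connected, $\bar\rho=0$. Hence $\rho$ induces a surjection of $\g$-modules $\phi(T)\to M$, and Theorem \ref{nogo} is proved.\qed

\begin{remarks}\label{last}\leavevmode
\begin{enumerate}
\item[(a)] Let $K$ be any complete discretely valued field of characteristic $0$ with imperfect residue field, and let $M$ be as in Theorem \ref{nogo}. Apply the theorem over $K_1=K(\mu_{p^4})$ to the restriction of $M$, obtaining a torus $T_1$, and put $T=R_{K_1/K}(T_1)$. We have $T(\Kb)=T_1(\Kb\otimes_KK_1)$, and $\sT^0(\Ob)\subset\sT_1^0(\Ob\otimes_\cO\cO_{K_1})$ by the N\'eron mapping property. So $\phi(T)$ maps onto the $\g$-module induced from $\phi(T_1)$, and hence onto $M$. Thus, with no hypothesis on roots of unity, every such $M$ is a quotient of $\phi(T)$ for a torus $T$ with metabelian splitting field.
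\item[(b)] Let $T$ be arbitrary and let $f=f_J$ be the inseparable residue degree of its splitting field. Then $\kappa_T(\mu_T[\lambda]_1)$ is the class of $f\lambda$, so the cokernel of $\kappa_T$ is killed by $f$. We do not know whether the kernel of $\kappa_T$ is always killed by $f$.
\end{enumerate}
\end{remarks}

\end{document}
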